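\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Attractive Ruijsenaars-Schneider system with Morse term]
{Spectrum and bound states of the attractive lattice Ruijsenaars-Schneider system with exponential Morse term}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We diagonalize the $n$-particle lattice hyperbolic Ruijsenaars-Schneider system with Morse term in the attractive regime $1<t<q^{-1/n}$. The upper bound on $t$ is sharp, and the Morse couplings are not required to lie in $(-1,1)$. The particles form travelling strings, together with clusters that are bound to the wall and labelled by partitions with interlacing Frobenius coordinates. We determine all these channels and their Plancherel densities. This gives the complete list of bound states with their norms, and an explicit positive orthogonality measure for the multivariate continuous dual $q$-Hahn polynomials with $t>1$.
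\end{abstract}

\maketitle

\section{Introduction}\label{sec1}
The hyperbolic Ruijsenaars-Schneider system remains integrable in an exponential Morse field \cite{D1}. Following Ruijsenaars' treatment of the lattice model without field \cite{R}, van Diejen and Emsiz diagonalized a lattice version of this system in terms of multivariate continuous dual $q$-Hahn polynomials \cite[Thm.~1]{DE}. Their theorem assumes a repulsive pair coupling $0<t<1$ and Morse couplings in $(-1,1)$, and the spectrum is then purely absolutely continuous. Stokman's residue calculus for the Macdonald-Koornwinder polynomials \cite{S} provides the orthogonality measure for larger boundary couplings, still with $0<t<1$.

For attractive interactions one expects contributions from shifted subtori. Heckman and Opdam developed this picture for the delta Bose gas and for affine Hecke algebras \cite{HO1,HO2}, where Young diagrams label the residual points of type $B$; see \cite{O} for the Calogero-Moser case. Ciubotaru and Kato decided which diagrams carry spherical cuspidal modules \cite{CK}. For the Bose gas on the half-line, a string expansion leading to Pfaffians was conjectured in \cite{BBC}, and boundary bound states were studied by Bethe Ansatz in \cite{NKLT}. For $q\neq0$, the closest work is that of Cherednik and Hicks \cite{C,CH}, who continue the inner products of double affine Hecke algebras analytically as sums of integrals over residual subtori. The general form of our expansion, and the idea of reaching it by continuation in the couplings, come from these papers.

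Here we solve the spectral problem of \cite{DE} for $t>1$, up to the value $t=q^{-1/n}$ at which the lattice inner product ceases to be positive. We determine exactly which subtori occur, for every $n$ and with no genericity assumption, and we compute their weights as products. To our knowledge, neither this spectral resolution nor the underlying orthogonality measure was known. In place of an iterated shift of nested contours, the proof uses Schur's Pfaffian to reduce the passage through $t=1$ to geometric series. The antisymmetry of the same Pfaffian then accounts for all cancellations among the boundary residues.

Section \ref{sec2} introduces the model and its attractive parameter domain. The diagonalization is carried out in Section \ref{sec3}, on the basis of orthogonality relations that are proved in Section \ref{sec4}. Section \ref{sec5} treats the quantum integrals and the bispectral dual system.

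\section{Attractive Ruijsenaars-Schneider system with Morse term}\label{sec2}
We recall the lattice model of \cite{DE}, writing $a_0,a_1,a_2$ for the Morse couplings denoted there by $\hat t_0,\hat t_1,\hat t_2$. Throughout, $n\geq2$, $0<q<1$ and $s:=t^{1/2}$. We put $(x)_m:=\prod_{j=0}^{m-1}(1-xq^j)$. Several arguments, or signs $\pm$ in exponents, indicate a product over all choices; for instance $(1-az^{\pm1})=(1-az)(1-a/z)$. An inequality containing such signs is meant for every choice.

\subsection{Hamiltonian}
Let $\Lambda:=\{\lambda\in\mathbb Z^n\mid\lambda_1\geq\cdots\geq\lambda_n\geq0\}$, and let $e_1,\ldots,e_n$ be the unit vectors. The Hamiltonian acts on $f:\Lambda\to\mathbb C$ by
\begin{equation}\label{H}
(Hf)(\lambda)=\sum_{\epsilon=\pm}\ \sum_{j:\,\lambda+\epsilon e_j\in\Lambda}v_j^\epsilon(\lambda)\bigl(f(\lambda+\epsilon e_j)-f(\lambda)\bigr),
\end{equation}
where, with $x_j=t^{n-j}q^{\lambda_j}$,
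\begin{align*}
v_j^+(\lambda)&=a_0^{-1}(1-a_0a_1x_j)(1-a_0a_2x_j)\prod_{k\neq j}\frac{t^{-1}-x_j/x_k}{1-x_j/x_k},\\
v_j^-(\lambda)&=a_0(1-q^{-1}a_1a_2x_j)(1-x_j)\prod_{k\neq j}\frac{t-x_j/x_k}{1-x_j/x_k}.
\end{align*}

\subsection{Hilbert space}
The space $\ell^2(\Lambda,\Delta)$ has inner product $\sum_\lambda f(\lambda)\overline{g(\lambda)}\Delta_\lambda$, with
\begin{align*}
\Delta_\lambda:={}&\Delta_0\prod_{j}\frac{(a_0a_1t^{n-j},a_0a_2t^{n-j})_{\lambda_j}}{(a_0t^{n-j})^{2\lambda_j}(qt^{n-j},a_1a_2t^{n-j})_{\lambda_j}}\\
&\times\prod_{j<k}\frac{1-t^{k-j}q^{\lambda_j-\lambda_k}}{1-t^{k-j}}\frac{(t^{k-j+1})_{\lambda_j-\lambda_k}}{(qt^{k-j-1})_{\lambda_j-\lambda_k}},\\
\Delta_0:={}&\prod_{j=1}^n\Bigl(\frac{(q,t^j)_\infty}{(t)_\infty}\prod_{r<r'}(a_ra_{r'}t^{n-j})_\infty\Bigr).
\end{align*}
Our parameter domain is
\begin{equation}\label{dom}
1<t<q^{-1/n},\qquad a_r\in\mathbb R\setminus\{0\},\qquad a_ra_{r'}t^{n-1}<1\quad(0\leq r<r'\leq2).
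\end{equation}

\begin{proposition}\label{sharp}
In the domain \eqref{dom} the coefficients of $H$ are finite and $0<\Delta_\lambda<\infty$. If $t\geq q^{-1/n}$, no choice of real Morse couplings makes all ratios $\Delta_\lambda/\Delta_0$ finite and positive.
\end{proposition}

\begin{proof}
For $1\leq d\leq n$ and $i\in\mathbb Z$, the number $1-t^dq^i$ is negative if $i\leq0$ and positive if $i>0$. So no denominator vanishes, and $\Delta_0>0$. Each pair factor of $\Delta_\lambda$ either equals $1$ or contains exactly two negative factors, and the one-body factors are positive.

For the second assertion take $\lambda=(M,\ldots,M)$ with $M$ large. For $m=1,2$ the ratio $\Delta_{\lambda+me_1}/\Delta_\lambda$ is a positive multiple of $(qt^{n-1},t^n)_m/(q,t)_m$. Positivity for $m=1$ forces $qt^{n-1}<1$, and positivity for $m=2$ then forces $qt^n<1$.
\end{proof}

On the boundaries $a_ra_{r'}t^{n-1}=1$ of \eqref{dom}, one of the hopping amplitudes $v_1^+(0)$, $v_1^-(e_1)$ vanishes.

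\section{Spectrum and eigenfunctions}\label{sec3}
The eigenfunctions found in \cite{DE} continue rationally to the attractive regime. Their orthogonality measure does not, and we describe in this section what replaces it.

\subsection{Multivariate continuous dual $q$-Hahn polynomials}
Let $W$ be the group of permutations and inversions of $z_1,\ldots,z_n$. The algebra $\mathcal A$ of $W$-invariant Laurent polynomials has the basis $\mathsf m_\lambda=\sum_{\mu\in W\lambda}z^\mu$, $\lambda\in\Lambda$. We write $\mu\leq\lambda$ if $\mu_1+\cdots+\mu_j\leq\lambda_1+\cdots+\lambda_j$ for all $j$. With $\hat T_j$ the shift $z_j\mapsto qz_j$, put
\begin{gather*}
\hat H:=\sum_j\bigl(\hat v_j(z)(\hat T_j-1)+\hat v_j(z^{-1})(\hat T_j^{-1}-1)\bigr),\\
\hat v_j(z):=\frac{\prod_r(1-a_rz_j)}{(1-z_j^2)(1-qz_j^2)}\prod_{k\neq j}\frac{(1-tz_jz_k^{\pm1})}{(1-z_jz_k^{\pm1})}.
\end{gather*}
This operator is triangular on the $\mathsf m_\lambda$, with diagonal entries $E_\lambda=\sum_jt^{j-1}(q^{-\lambda_j}-1)$ and with matrix elements polynomial in $q^{\pm1},t,a_r$ (\cite[Sec.~5]{K}, \cite[Sec.~2]{S}).

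If $\mu<\lambda$, one passes from $\lambda$ to $\mu$ within $\Lambda$ by deleting boxes and by moving boxes down and to the left. The box in row $j$ and column $i$ contributes $(1-q)t^{j-1}q^{-i}$ to $E_\lambda$. Hence $E_\mu<E_\lambda$ whenever $qt^{n-1}<1$, and we may define
\begin{gather*}
p_\lambda:=\prod_{\mu<\lambda}\frac{\hat H-E_\mu}{E_\lambda-E_\mu}\,\mathsf m_\lambda,\\
P_\lambda:=p_\lambda\prod_j\frac{(a_0t^{n-j})^{\lambda_j}}{(a_0a_1t^{n-j},a_0a_2t^{n-j})_{\lambda_j}}\prod_{j<k}\frac{(t^{k-j})_{\lambda_j-\lambda_k}}{(t^{k-j+1})_{\lambda_j-\lambda_k}}.
\end{gather*}
In the domain \eqref{dom} the $P_\lambda$ form a basis of $\mathcal A$ and have real coefficients. Let $\mathcal L$ be the linear functional on $\mathcal A$ with $\mathcal L(p_\lambda)=\delta_{\lambda,0}/\Delta_0$. For fixed $f$, the quantity $\Delta_0\mathcal L(f)$ is polynomial in the $a_r$, rational in $q,t$, and regular for $qt^{n-1}<1$, $t>0$. Put
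\[
\psi_z(\lambda):=P_\lambda(z),\qquad \hat E(z):=\sum_j(z_j+z_j^{-1})-\varepsilon_0,\qquad
\delta(z,z'):=\frac{(z^{\pm1}z'^{\pm1})_\infty}{(tz^{\pm1}z'^{\pm1})_\infty},
\]
where $\varepsilon_0:=\sum_j(a_0t^{n-j}+a_0^{-1}t^{j-n})$. The symbol $\oint$ denotes integration over a unit torus with normalized Haar measure.

We use the following known facts (\cite{K,D2}, in the form stated in \cite[Sec.~3]{DE}). For $0<t<1$ and $a_r\in(-1,1)\setminus\{0\}$,
\begin{gather}
H\psi_z=\hat E(z)\psi_z,\qquad\mathcal L(P_\lambda P_\mu)=\delta_{\lambda,\mu}\Delta_\lambda^{-1},\label{alg}\\
\mathcal L(f)=\frac1{2^nn!}\oint f(z)\prod_j\frac{(z_j^{\pm2})_\infty}{\prod_r(a_rz_j^{\pm1})_\infty}\prod_{j<k}\delta(z_j,z_k)\qquad(f\in\mathcal A).\label{torus}
\end{gather}
Apart from the common factor $\Delta_0^{-1}$, the identities \eqref{alg} are rational in the parameters. They therefore hold in the domain \eqref{dom} as well.

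\subsection{Strings, clusters and channels}
A \emph{string} $\sigma=(m,w)$ has a length $m\geq1$ and a center $w\in\mathbb C^*$. Its \emph{entries} $z\in\sigma$ are $ws^{1-m},ws^{3-m},\ldots,ws^{m-1}$, and its \emph{ends} are $s^mw$ and $s^m/w$, in this order. It is \emph{free} if $|w|=1$. For integers $\alpha,\beta\geq0$, the \emph{hook} $(\alpha|\beta)$ at $A\in\mathbb C^*$, with arm $\alpha$ and leg $\beta$, is the string with entries $At^{-\beta},\ldots,At^\alpha$. Its center is $As^{\alpha-\beta}$ and its ends are $As^{2\alpha+1}$ and $s^{2\beta+1}/A$.

Let $\nu$ be a nonempty partition with Frobenius coordinates $\alpha_1>\cdots>\alpha_d\geq0$ and $\beta_1>\cdots>\beta_d\geq0$, and write $|A|=s^p$. We call $\nu$ \emph{admissible at $A$} if
\begin{equation}\label{adm}
\begin{gathered}
\alpha_1+p>\beta_1>\alpha_2+p>\beta_2>\cdots>\alpha_d+p>\beta_d,\\
\text{and either }\beta_d=0\text{ or }\beta_d>p-1.
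\end{gathered}
\end{equation}
A \emph{row} is a partition with at most one nonzero part. A \emph{cluster} for a coupling $a$ is either empty, or a sequence of partitions $(\nu^0,\ldots,\nu^k)$, $k\geq0$, such that $\nu^0,\ldots,\nu^{k-1}$ are rows and $\nu^k$ is admissible at $A_k$. Here
\begin{equation}\label{Al}
A_l:=aq^lt^{|\nu^0|+\cdots+|\nu^{l-1}|}\qquad(\nu^l:=\emptyset\text{ for }l>k).
\end{equation}
The hooks of \emph{level} $l$ of the cluster are the hooks $(\alpha_i|\beta_i)$ of $\nu^l$, placed at $A_l$.

A \emph{channel} $c$ consists of one cluster for each of $a_0,a_1,a_2$, together with lengths $m_1\geq\cdots\geq m_\ell\geq1$ ($\ell\geq0$), such that the lengths of all hooks and the $m_i$ add up to $n$. There are finitely many channels, since \eqref{adm} forces $|A_k|>s^{1-n}$. Let
\[
\mathbb A_c:=\{\xi\in(0,\pi)^\ell\mid\xi_i>\xi_{i+1}\text{ whenever }m_i=m_{i+1}\},
\]
with the measure $d_c\xi:=(2\pi)^{-\ell}d\xi$. For $\ell=0$ this is a point of mass one. For $\xi\in\mathbb A_c$, let $z_c(\xi)\in(\mathbb C^*)^n$ list the entries of all hooks and of the free strings $(m_i,e^{i\xi_i})$.

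To any list of strings we attach the weight
\begin{equation}\label{D}
D:=\prod_\sigma\Bigl(u(\sigma)\prod_{z\in\sigma}\prod_r\frac1{(a_rz^{\pm1})_\infty}\Bigr)\prod_{\{\sigma,\sigma'\}}u(\sigma,\sigma'),
\end{equation}
where the last product is over unordered pairs of members of the list, and
\[
u(m,w):=\frac{(t-1)^m}{t^m-1}\prod_{j=0}^{m-1}\frac{(qt,qt^{-j},t^{-j}w^{\pm2})_\infty}{t^j\,(q,qt^{j+1})_\infty},\qquad
u(\sigma,\sigma'):=\prod_{z\in\sigma,\,z'\in\sigma'}\delta(z,z').
\]
The \emph{Plancherel density} $\hat\Delta_c(\xi)$ is obtained from $D$ by taking, for each hook of $c$ in order of increasing level, the residue with respect to $dw/w$ at its center. The residues are computed for generic parameters. The result is the product \eqref{dens} below. By Proposition \ref{pos} it extends continuously to all parameters in \eqref{dom} for which $c$ is a channel.

\begin{theorem}[Orthogonality]\label{ortho}
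In the domain \eqref{dom}, each density $\hat\Delta_c$ is bounded and almost everywhere positive on $\mathbb A_c$, and
\[
\sum_c\int_{\mathbb A_c}P_\lambda(z_c(\xi))P_\mu(z_c(\xi))\hat\Delta_c(\xi)\,d_c\xi=\delta_{\lambda,\mu}\Delta_\lambda^{-1}\qquad(\lambda,\mu\in\Lambda).
\]
\end{theorem}

The proof is given in Section \ref{sec4}.

\subsection{Diagonalization}
Let $\hat{\mathcal H}:=\bigoplus_cL^2(\mathbb A_c,\hat\Delta_c\,d_c\xi)$. We view elements of $\mathcal A$, in particular $\hat E$, as functions on $\bigsqcup_c\mathbb A_c$ through the maps $z_c$. For finitely supported $f$ put
\[
\boldsymbol Ff:=\sum_{\lambda\in\Lambda}f(\lambda)\Delta_\lambda P_\lambda\in\hat{\mathcal H}.
\]

\begin{theorem}[Diagonalization]\label{main}
For all parameters in the domain \eqref{dom}, $\boldsymbol F$ extends to a unitary map of $\ell^2(\Lambda,\Delta)$ onto $\hat{\mathcal H}$, with inverse
\begin{equation}\label{inv}
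(\boldsymbol F^{-1}\hat f)(\lambda)=\sum_c\int_{\mathbb A_c}\hat f_c(\xi)P_\lambda(z_c(\xi))\hat\Delta_c(\xi)\,d_c\xi.
\end{equation}
The Hamiltonian \eqref{H} is bounded and self-adjoint, and $H=\boldsymbol F^{-1}\circ\hat E\circ\boldsymbol F$.
\end{theorem}

\begin{proof}
The complex conjugate of $z_c(\xi)$ lies in its $W$-orbit, so $P_\lambda(z_c(\xi))$ is real. By Theorem \ref{ortho}, $\boldsymbol F$ is an isometry onto the closure of $\mathcal A$.

We claim that the $W$-orbit of $z_c(\xi)$ determines $(c,\xi)$, provided the $\xi_i$ are distinct. The nonreal entries, grouped by argument, give the free strings. The entries of a cluster have the sign of its coupling. A nonempty cluster requires $|a|>s^{1-n}$ (Lemma \ref{size}), which by \eqref{dom} holds for at most one coupling of each sign. It remains to recover one cluster from its entries $\zeta$, known up to order and inversion. These determine the formal sum
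\[
\sum_\zeta\bigl([s\zeta]-[\zeta/s]+[s/\zeta]-[1/(s\zeta)]\bigr)=\sum_y\bigl([y]-[1/y]\bigr),
\]
where $y$ runs through the ends of the hooks. Order the hooks by level, and within a level by decreasing arm. By Lemma \ref{size}(i),(iii), $\max(|y|,|y|^{-1})$ decreases strictly along the resulting list of ends. So nothing cancels on the right, except a possible last end $y=\pm1$, which is detected because the number of ends is even. This recovers the ordered list of hooks as strings. A hook has the same level $l$ as its predecessor exactly when it contains $A_l$. Otherwise its level is the number $l$ for which it contains $aq^lt^h$, where $h$ is the total length of the preceding hooks; this $l$ is unique because $qt^n<1$. The claim follows.

The elementary symmetric functions of the $z_j+z_j^{-1}$ thus map $\bigsqcup_c\mathbb A_c$, minus a closed null set, continuously and injectively into a bounded subset of $\mathbb R^n$. By the Weierstrass theorem $\mathcal A$ is dense in $\hat{\mathcal H}$. Hence $\boldsymbol F$ is unitary, and \eqref{inv} is its adjoint. Finally, \eqref{alg} and \eqref{inv} give $H\boldsymbol F^{-1}\hat f=\boldsymbol F^{-1}\hat E\hat f$ for all $\hat f\in\hat{\mathcal H}$, and $\hat E$ is real and bounded.
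\end{proof}

Put $[m]:=(s^m-s^{-m})/(s-s^{-1})$ and $\mathcal E_c:=\sum_\zeta(\zeta+\zeta^{-1})-\varepsilon_0$, where $\zeta$ runs over the entries of the hooks of $c$.

\begin{corollary}\label{spec}
In the domain \eqref{dom}, $H$ has no singular continuous spectrum. Its absolutely continuous spectrum is the union of the bands
\[
\Bigl[\mathcal E_c-2\sum_i[m_i],\ \mathcal E_c+2\sum_i[m_i]\Bigr]
\]
over the channels with $\ell\geq1$. The functions $\psi_{z_c}$ with $\ell=0$ form an orthogonal basis of the pure point subspace, with eigenvalues $\mathcal E_c$ and squared norms $1/\hat\Delta_c$. This subspace is finite-dimensional, and it is nonzero if and only if $\max_ra_r^2\,t^{n-1}>1$.
\end{corollary}

\begin{proof}
On $\mathbb A_c$ we have $\hat E=\mathcal E_c+2\sum_i[m_i]\cos\xi_i$, which has no critical points if $\ell\geq1$. For the last assertion, a nonempty cluster requires $|a|>s^{1-n}$, and under this condition the row $(n)$ is admissible at $a$.
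\end{proof}

\begin{remark}
Let $n=2$, $a=a_0>0$ and $|a_1|,|a_2|<1/s$. The bound states sit at the following points, with $0\leq i<j$:
\begin{gather*}
(aq^i,atq^i)\ \text{ if }saq^i>1,\qquad(aq^i,atq^j)\ \text{ if }taq^j>1,\\
(aq^i,aq^i/t)\ \text{ if }s<aq^i<t.
\end{gather*}
Thus a wall with $1/s<a<1$ binds two particles, although it cannot bind one. States of the third kind disappear again as $a$ increases.
\end{remark}

\section{Plancherel measure}\label{sec4}
Let $S(f):=\sum_c\int_{\mathbb A_c}f(z_c(\xi))\hat\Delta_c(\xi)\,d_c\xi$. In view of \eqref{alg}, the orthogonality relations amount to
\begin{equation}\label{goal}
\mathcal L(f)=S(f)\qquad(f\in\mathcal A).
\end{equation}
We first evaluate the densities and prove that they are positive. We then continue \eqref{torus} analytically, first in $t$ and afterwards in the $a_r$. As in \cite{S}, the $a_r$ are given distinct complex phases during the continuation. Clusters and channels make sense for complex couplings, because \eqref{adm} involves only moduli.

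The weight $D$ is invariant under permuting the strings and inverting their centers. In $S(f)$ we may therefore replace the sum over $m_1\geq\cdots\geq m_\ell$ of $\int_{\mathbb A_c}$ by the sum over all compositions $\mathbf m=(m_1,\ldots,m_\ell)$ of $\frac1{2^\ell\ell!}\oint$.

\subsection{Product formula}
Let $K(x,y):=(x-y)/(xy-1)$, so that $K(1/x,y)=1/K(x,y)$. For strings $\sigma_1,\ldots,\sigma_\ell$ with consecutive ends $x_1,\ldots,x_{2\ell}$, put
\begin{equation}\label{schur}
\Pi(\sigma_1,\ldots,\sigma_\ell):=\prod_{i<j}K(x_i,x_j)=\operatorname{Pf}\bigl[K(x_i,x_j)\bigr].
\end{equation}
The second equality is Schur's Pfaffian identity \cite[Ch.~III.8]{M} in the variables $(x_i-1)/(x_i+1)$. The product does not depend on the order of the strings. Define further
\begin{gather*}
N_h:=t^{-h(h-1)}(s-s^{-1})^h,\qquad\eta(m,w):=(-1)^{m-1}\prod_{|j|<m}\bigl((s^jw)^{-1}-s^jw\bigr),\\
G(z_1,\ldots,z_h):=\prod_j(qz_j^{\pm2})_\infty\prod_{j<k}\frac{(qz_j^{\pm1}z_k^{\pm1})_\infty}{(qtz_j^{\pm1}z_k^{\pm1})_\infty}.
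\end{gather*}
If the strings have entries $z_1,\ldots,z_h$ in total, then
\begin{equation}\label{pf}
\prod_iu(\sigma_i)\prod_{i<j}u(\sigma_i,\sigma_j)=N_h\,G(z)\,\Pi(\sigma_1,\ldots,\sigma_\ell)\prod_i\eta(\sigma_i).
\end{equation}
Indeed, on a single string $\sigma=(m,w)$ the function $G$ telescopes to
\begin{equation}\label{Gs}
G(\sigma)=\prod_{j=0}^{m-1}\frac{(qt,qt^{-j},qt^{-j}w^{\pm2})_\infty}{(q,qt^{j+1})_\infty},
\end{equation}
while $\eta(\sigma)\Pi(\sigma)=(s^m-s^{-m})^{-1}\prod_{j=0}^{m-1}t^j(1-t^{-j}w^{\pm2})$. For two strings, the product over their entries of
$K(sz^{\pm1},sz'^{\pm1})=t^2(1-z^{\pm1}z'^{\pm1})/(1-tz^{\pm1}z'^{\pm1})$
telescopes to the four factors $K$ between their ends. This proves \eqref{pf}.

Now consider a cluster, and let $Z^l$ be the list of its entries of level $l$. If $\nu^l$ is a row of size $h\geq0$, another telescoping gives
\begin{equation}\label{screen}
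\frac{\prod_{\zeta\in Z^l}\delta(\zeta,z)}{(A_lz^{\pm1})_\infty}=\frac{\chi_l(z)}{(A_{l+1}z^{\pm1})_\infty},\quad
\chi_l(z):=\frac{(t^{1-h}z^{\pm1}/A_l)_\infty}{(1-t^hA_lz^{\pm1})(tz^{\pm1}/A_l)_\infty}.
\end{equation}
After the residues of the levels below $l$ have been taken, the remaining strings therefore see the coupling $A_l$ in place of $a$. For generic parameters, each hook of level $l$ then sits at a simple pole of
\[
\omega_A(\sigma):=\frac{\eta(\sigma)}{\prod_{z\in\sigma}(1-Az^{\pm1})},\qquad A=A_l.
\]
At the hook $(\alpha|\beta)$ we have $\eta=(-1)^{\alpha+\beta}\prod_{j=-2\beta}^{2\alpha}(1-A^2t^j)/(As^j)$. The residue of $\omega_A\,dw/w$ is thus
\begin{equation}\label{R}
R_{\alpha,\beta}(A)=\frac{s^{\beta(2\beta+1)-\alpha(2\alpha+1)}}{A^{2\alpha+2\beta+1}}\prod_{j=1}^\alpha\frac{A^2t^{\alpha+j}-1}{1-t^{-j}}\prod_{j=1}^\beta\frac{1-A^2t^{-\beta-j}}{t^j-1}.
\end{equation}
Note that this is a function of $\alpha$ times a function of $\beta$.

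With $X^l$ the set of hooks of level $l$, define the mass of the cluster by
\[
M:=\prod_l\Bigl(N_{|\nu^l|}\,G(Z^l)\,\Pi(X^l)\prod_{(\alpha|\beta)\in X^l}R_{\alpha,\beta}(A_l)\prod_{\zeta\in Z^l}\frac{\prod_{j<l}\chi_j(\zeta)}{(qA_l\zeta^{\pm1})_\infty}\Bigr).
\]
For a channel $c$, let $M_r$ and $Z_r$ be the mass and the entries of the cluster of $a_r$, and let $\sigma_1,\ldots,\sigma_\ell$ be the free strings. We have obtained
\begin{equation}\label{dens}
\hat\Delta_c=C_c\prod_i\Bigl(u(\sigma_i)\prod_{z\in\sigma_i}\phi_0(z)\phi_1(z)\phi_2(z)\Bigr)\prod_{i<j}u(\sigma_i,\sigma_j),
\end{equation}
where $\phi_r(z):=(a_rz^{\pm1})_\infty^{-1}\prod_{\zeta\in Z_r}\delta(\zeta,z)$ and
\[
C_c:=M_0M_1M_2\prod_{r\neq r'}\prod_{\zeta\in Z_r}\frac1{(a_{r'}\zeta^{\pm1})_\infty}\prod_{r<r'}\prod_{\zeta\in Z_r,\,\zeta'\in Z_{r'}}\delta(\zeta,\zeta').
\]

\subsection{Positivity}
\emph{Weak} clusters and channels are defined by allowing equalities in \eqref{adm}. In the next two lemmas $1<t<q^{-1/n}$ and $a\in\mathbb C^*$. We consider a weak cluster $(\nu^0,\ldots,\nu^k)$ of size at most $n$, put $n_l:=n-|\nu^0|-\cdots-|\nu^l|$, and let $z$ be an entry of a free string of length $m\leq n_k$. From \eqref{Al} and $qt^n<1$ we have
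\begin{equation}\label{gap}
|A_l|>t^{n_l}|A_{l+1}|\qquad(l\geq0).
\end{equation}

\begin{lemma}\label{size}
A nonempty weak cluster has $|a|\geq s^{1-n}$, strictly so for a cluster. Moreover:
\begin{enumerate}
\item[(i)] If $l<k$, and $\zeta$ is $z$ or an entry of level $>l$, then $t|\zeta|^{\pm1}<|A_l|$. In particular $|A_l|>t$, so the row $\nu^l$ is empty or admissible at $A_l$.
\item[(ii)] Suppose that $\nu^k$ is not a row. Let $w$ be the center of one of its hooks, let $\zeta\in Z^k$, and let $\zeta'\in Z^k$ lie in a different hook from $\zeta$. Then all the numbers $qw^{\pm2}$, $qA_k\zeta^{\pm1}$, $qt\zeta^{\pm1}\zeta'^{\pm1}$ and $qt\zeta^{\pm1}z^{\pm1}$ have modulus $<1$.
\item[(iii)] The ends of level $k$ satisfy $|y_1|\geq|y_1'|\geq\cdots\geq|y_d|\geq|y_d'|$, strictly so for a cluster. The product of any two of them has modulus $\geq t$. All have modulus $>1$, except possibly $y_d'=s/A_k$ when $\beta_d=0$.
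\end{enumerate}
\end{lemma}

\begin{proof}
We have $|A_k|\geq s^{\beta_1-\alpha_1}\geq s^{1-|\nu^k|}$. With \eqref{gap} this gives the bound on $a$, and for $k\geq1$ it gives $|A_{k-1}|>s^{n_{k-1}+1}\geq t|z|^{\pm1}$. All hooks therefore have centers of modulus $\geq1$, so an entry of a hook $(\alpha|\beta)$ at $A$ satisfies $|\zeta|^{\pm1}\leq|A|t^\alpha$. For entries of level $l+1$ this yields $t|\zeta|^{\pm1}\leq t^{n_l}|A_{l+1}|<|A_l|$. Since $|A_l|$ decreases with $l$, (i) follows.

Write $|A_k|=s^p$ and $h_i=\alpha_i+\beta_i+1$. In (ii) we have $\beta_1\geq1$, and hence $p\leq\beta_1+1$ by \eqref{adm}. The four moduli are then at most $qt^{h_1}$, $qt^{h_1}$, $qt^{h_1+h_2}$ and $qt^{h_1+m}$ respectively, and none of these exceeds $qt^n$.

For (iii), note that $|y_i|=s^{2\alpha_i+1+p}$ and $|y_i'|=s^{2\beta_i+1-p}$, so the ordering is the chain in \eqref{adm}. Also $y_dy_d'=t^{h_d}$, and $|y_d'|\geq s^{\beta_d}$ if $\beta_d\geq1$.
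\end{proof}

Let $\phi$ be the function $\phi_r$ belonging to the weak cluster. The empty cluster is included below by taking $k=0$ and $\nu^0=\emptyset$.

\begin{lemma}\label{poles}
We have $\prod_{z\in(m,w)}\phi(z)=e(w)e(1/w)$, where $e\not\equiv0$ is meromorphic, and real on $\mathbb R$ when $a$ is real. Near $|w|=1$, either $e$ is holomorphic in $w$ and in the parameters, or it becomes so after multiplication by a single factor $1-\gamma w$. Here $\gamma$ is one of the following:
\begin{enumerate}
\item[(a)] $A_js^{\alpha-\beta}$ with $\alpha+\beta+1=m$, where $j=k$, or where $j>k$ and $\nu^k$ is a row;
\item[(b)] $A_ks^{-m-1}$, where $\nu^k$ has a hook with leg $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{screen} and the proof of \eqref{pf}, the product equals
\[
t^{-2m|\nu^k|}\prod_yK(y,s^mw^{\pm1})\prod_{z\in(m,w)}\Biggl(\frac{\prod_{l<k}\chi_l(z)}{(1-A_kz^{\pm1})}\cdot\frac1{(qA_kz^{\pm1})_\infty}\prod_{\zeta\in Z^k}\frac{(q\zeta^{\pm1}z^{\pm1})_\infty}{(qt\zeta^{\pm1}z^{\pm1})_\infty}\Biggr),
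\]
with $y$ running over the ends of level $k$. Let $e$ collect $t^{-m|\nu^k|}$, the factors $K(y,s^m/w)$, and the factors containing $z^{+1}$.

By Lemma \ref{size}(iii), the factors $K$ can contribute only (b). The $\chi_l$ are regular on the circle by (i). The factors $1-A_kz$ contribute (a) with $j=k$. If $\nu^k$ is not a row, the expression after the dot is regular by (ii). If $\nu^k$ is a row of size $h\geq1$, this expression equals
\[
\frac{(qt^{1-h}z^{\pm1}/A_k)_\infty}{(A_{k+1}z^{\pm1},\,qtz^{\pm1}/A_k)_\infty},\qquad\text{with }|qtz^{\pm1}/A_k|\leq qs^{m+h}<1,
\]
and for $h=0$ it equals $1/(A_{k+1}z^{\pm1})_\infty$. This contributes (a) with $j>k$. By \eqref{gap} the listed numbers $\gamma$ have distinct moduli, so at most one lies on the unit circle.
\end{proof}

\begin{proposition}\label{pos}
Fix the combinatorial data of $c$, and consider the parameters in \eqref{dom} for which $c$ is a weak channel. On this set $\hat\Delta_c(\xi)$ is continuous in the parameters for each $\xi\in\mathbb A_c$, and it is locally bounded, uniformly in $\xi$. It is almost everywhere positive if $c$ is a channel, and it vanishes identically otherwise.
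\end{proposition}

\begin{proof}
We start with $C_c$, and consider a nonempty level $l$ of a cluster, with $d$ hooks and $A=A_l$.

By \eqref{adm}, the factors in the two products in \eqref{R} are nonnegative. One of them vanishes exactly when $\beta_d=p-1\geq1$. Otherwise $\prod R_{\alpha,\beta}$ has the sign of $A^d$. By Lemma \ref{size}(iii), which applies to every nonempty level, $\Pi(X^l)$ is finite. It vanishes exactly when the chain in \eqref{adm} contains an equality, and otherwise it has the sign of $A^{d(2d-1)}$. So $\Pi(X^l)\prod R_{\alpha,\beta}$ is positive if $\nu^l$ is admissible, and zero if it is only weakly admissible.

Next consider $G(Z^l)/\prod_\zeta(qA\zeta^{\pm1})_\infty$, using \eqref{Gs} on each hook. If $\nu^l$ is not a row, all arguments lie in $(-1,1)$ by Lemma \ref{size}(ii). For a row with center $w$, the product $\prod_j(qt^{-j}w^2)_\infty$ cancels against $\prod_\zeta(qA\zeta)_\infty$, and the remaining arguments lie in $(0,1)$. In both cases the quotient is finite and positive. So is $\chi_j(\zeta)$ for $j<l$: by Lemma \ref{size}(i) its infinite products are positive and its two linear factors are negative.

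At most one coupling of each sign has modulus $\geq s^{1-n}$. Thus two nonempty clusters have opposite signs, and the factors $\delta$ between them are positive. If $\zeta\in Z_r$ and $r'\neq r$, then $a_{r'}\zeta^{\pm1}$ is negative or at most $a_ra_{r'}t^{n-1}<1$. Altogether, after the cancellations just made, $C_c$ has no vanishing denominator. It is positive for a channel and zero otherwise.

We turn to the factors of \eqref{dens} that depend on $\xi$. The ends of free strings have modulus $>1$, and $qt^n<1$. By \eqref{pf}, $u(\sigma_i)$ and $u(\sigma_i,\sigma_j)$ are therefore regular on the torus. Complex conjugation inverts the set of entries of a free string, so these factors are positive multiples of squared moduli of nonzero analytic functions. By Lemma \ref{poles}, the factors $\phi_r$ give squared moduli too. A coupling of modulus $<s^{1-n}$ causes no pole on the circle. For each free string there is hence at most one singular factor $|1-\gamma w|^{-2}$ with $\gamma$ real and near $1$, and at most one with $\gamma$ real and near $-1$. Their product with the factor $|1-w^2|^2$ of $u(m,w)$ is uniformly bounded.
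\end{proof}

\subsection{Continuation in the pair coupling}
For a composition $\mathbf m$ of $n$ and a $W$-invariant function $g$, put
\[
I_{\mathbf m}(g):=\frac1{2^\ell\ell!}\oint g(z)\,\Pi(\sigma_1,\ldots,\sigma_\ell)\prod_i\eta(\sigma_i).
\]
The integral is over the centers of the strings $\sigma_i=(m_i,w_i)$, and $z$ lists their entries. In the following lemma $s$ is complex and $t=s^2$.

\begin{lemma}\label{strings}
Let $\rho>1$, and let $g(z;s)$ be $W$-invariant and holomorphic for $|s|<\rho$, $|z_j|^{\pm1}<2\rho^{4n}$. Then $I_{(1^n)}(g)$ continues meromorphically from $0<|s|<1$ to $0<|s|<\rho$. For $|s|>1$ the continuation equals $\sum_{\mathbf m}I_{\mathbf m}(g)$, summed over all compositions of $n$.
\end{lemma}

\begin{proof}
Expand the Pfaffian \eqref{schur} over perfect matchings of the ends. A matching links the strings into cycles. The substitution $w_i\mapsto1/w_i$ exchanges the two ends of $\sigma_i$ and changes the sign of $\eta(\sigma_i)$, so matchings related by it contribute equally. Each cycle can be oriented in two ways, whence
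\begin{equation}\label{cyc}
I_{\mathbf m}(g)=\frac1{\ell!}\sum_{\tau\in S_\ell}\frac{\operatorname{sgn}\tau}{2^{\operatorname{cyc}\tau}}\oint g\prod_i\eta(\sigma_i)K\bigl(s^{m_i}w_i,s^{m_{\tau(i)}}/w_{\tau(i)}\bigr).
\end{equation}
Here $\operatorname{cyc}\tau$ is the number of cycles of $\tau$.

For $\mathbf m=(1^n)$ and $\tau\in S_n$, the integrand is $\varphi(z)\prod_j(1-\theta_j)^{-1}$, where
\[
\theta_j:=tz_j/z_{\tau(j)},\qquad\varphi:=g\prod_j(z_j^{-1}-z_j)(s/z_{\tau(j)}-sz_j).
\]
Let $B\subset\{1,\ldots,n\}$ meet every cycle of $\tau$. The equations $\theta_j=1$ ($j\notin B$) arrange the $z_j$ into $|B|$ strings. For $|s|>1$, let $J_B$ be the integral of $\varphi\prod_{j\in B}(1-\theta_j)^{-1}$ over the centers of these strings, taken on the unit circle. On this contour $|\theta_j|>1$ for $j\in B$. We claim that
\begin{equation}\label{claim}
\oint\varphi\prod_j(1-\theta_j)^{-1}\quad(|s|<1)\qquad\text{continues to}\qquad\sum_BJ_B\quad(|s|>1).
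\end{equation}

First replace $\varphi$ by a monomial $z^\kappa$. Both sides factor over the cycles, so we may assume that $\tau=(1\,2\cdots h)$. Both sides vanish unless $\sum_j\kappa_j=0$. In that case $z^\kappa=t^{-\sum b_j}\prod_j\theta_j^{b_j}$ with $b_j=\kappa_1+\cdots+\kappa_j$. The only relation among the $\theta_j$ is $\prod_j\theta_j=t^h$. Expanding in geometric series, we find for $\varphi=\prod_j\theta_j^{b_j}$ that
\[
\oint\frac{\varphi}{\prod_j(1-\theta_j)}=\sum_{i\geq\max b_j}t^{hi}=\frac{t^{h\max b_j}}{1-t^h}\qquad(|t|<1),
\]
and that
\[
J_B=(-1)^{|B|}\sum_{i<\min_Bb_j}t^{hi}=(-1)^{|B|-1}\frac{t^{h\min_Bb_j}}{1-t^h}\qquad(|t|>1).
\]
By inclusion--exclusion, $\sum_{B\neq\emptyset}(-1)^{|B|-1}x^{\min_Bb_j}=x^{\max b_j}$. This proves \eqref{claim} for monomials. Apart from the denominators $1-t^h$, the value for $z^\kappa$ is zero or a power of $t$ with exponent between $0$ and $2n\sum_j|\kappa_j|$. The hypothesis on $g$ therefore lets us sum over the Laurent series of $\varphi$, locally uniformly in $|s|<\rho$. This proves \eqref{claim} in general.

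It remains to identify $J_B$. For $j\notin B$, the factor $s/z_{\tau(j)}-sz_j$ becomes $(sz_j)^{-1}-sz_j$. Together with the factors $z_j^{-1}-z_j$, these produce $(-1)^{n-\ell}\prod_i\eta(\sigma_i)$, where $\ell=|B|$. The indices $j\in B$ produce the factors $K$ in \eqref{cyc} for the permutation $\tau'$ that $\tau$ induces on the strings. We have $\operatorname{cyc}\tau'=\operatorname{cyc}\tau$ and $\operatorname{sgn}\tau'=(-1)^{n-\ell}\operatorname{sgn}\tau$. Finally, a pair $(\tau,B)$ with one of the $\ell!$ orderings of its strings is the same as a pair $(\mathbf m,\tau')$ with one of the $n!$ labellings of the entries. Summing \eqref{claim} over $\tau$ with the coefficients in \eqref{cyc} thus gives $\sum_{\mathbf m}I_{\mathbf m}(g)$.
\end{proof}

\begin{proposition}\label{small}
Equation \eqref{goal} holds for $1<t<q^{-1/n}$ and complex couplings with $|a_r|<s^{1-n}$.
\end{proposition}

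\begin{proof}
Choose $\rho$ larger than the given value of $s$, and put $g=fG/\prod_{j,r}(a_rz_j^{\pm1})_\infty$. For small real $q,a_r$ this function satisfies the hypothesis of Lemma \ref{strings}. By \eqref{torus} and \eqref{pf}, $\mathcal L(f)=N_nI_{(1^n)}(g)$ for $0<s<1$. Since $\mathcal L(f)$ is meromorphic in $s$, we get $\mathcal L(f)=N_n\sum_{\mathbf m}I_{\mathbf m}(g)$ at the given $s>1$. On the contours $|z_j|^{\pm1}\leq s^{n-1}$, so both sides are analytic for $0<q<t^{-n}$ and $|a_r|<s^{1-n}$, and they agree there. In this range all clusters are empty, and the right-hand side is $S(f)$ by \eqref{pf}.
\end{proof}

\subsection{Continuation in the Morse couplings}

\begin{proposition}\label{wall}
Let $1<t<q^{-1/n}$ with $\log q/\log t\notin\mathbb Q$. Equation \eqref{goal} holds for all $a_r\in\mathbb C^*$ such that $|a_r|\notin q^{\mathbb Z}s^{\mathbb Z}$ and the six numbers $(a_r/|a_r|)^{\pm1}$ are distinct.
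\end{proposition}

\begin{proof}
Keep the phases fixed. Start from small moduli outside $q^{\mathbb Z}s^{\mathbb Z}$, where Proposition \ref{small} applies, and increase them one at a time. Let $a$ be the coupling that is being increased. By the hypotheses, $\mathcal L(f)$ and the constants $C_c$ are analytic in $|a|$. Hence $S(f)$ is analytic in $|a|$, except at finitely many values where an inequality in \eqref{adm} becomes an equality or a pole from Lemma \ref{poles} meets the unit circle. At such a value $|a|q^k\in s^{\mathbb Z}$ for a unique $k\geq0$. We must show that $S(f)$ below this value continues analytically to $S(f)$ above it.

\emph{Step 1: reduction to one level.}
Suppose that the cluster of $a$ has a nonempty level beyond $k$, or that it ends below level $k$ with a partition that is not a row. Then its admissibility conditions and its poles involve only $A_j$ with $j\neq k$, so its contribution is analytic at the critical value.

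Group the other terms according to the rows $\nu^0,\ldots,\nu^{k-1}$ and the clusters of the other two couplings. Fix a group, let $n'$ be the number of remaining particles, and put $A=A_k$, $|A|=s^p$. The critical value is $p=P\in\mathbb Z$. If $n'=0$ or $P<1-n'$, nothing changes in this group. Otherwise \eqref{gap} gives $|A_l|>1$ for $l<k$. The fixed rows then form a cluster by themselves (after empty rows at the end are dropped), and $\nu^k$ may be empty or any admissible partition of size at most $n'$.

For a finite set $X$ of hooks at $A$, put
\[
T(X):=\sum_{\mathbf m}\frac1{2^\ell\ell!}\oint g(z)\,\Pi(X,\sigma_1,\ldots,\sigma_\ell)\prod_{(\alpha|\beta)\in X}R_{\alpha,\beta}(A)\prod_i\omega_A(\sigma_i).
\]
The sum is over the compositions that bring the total length to $n'$, the list $z$ contains all $n'$ entries, and
\[
g(z):=G(z)\prod_{j=1}^{n'}\frac{\phi'(z_j)\phi''(z_j)\prod_{l<k}\chi_l(z_j)}{(qAz_j^{\pm1})_\infty},
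\]
where $\phi',\phi''$ are the functions $\phi_r$ of the other two couplings. By \eqref{pf}--\eqref{R}, our group contributes an analytic constant times $\sum T(X)$, where $X$ runs over the hook sets of the permitted $\nu^k$. At $p=P$ all $|z_j|$ lie in $s^{\mathbb Z}$, while every factor $1-x$ in a denominator of $g$ then has $|x|\notin s^{\mathbb Z}$. So $g$ is holomorphic near all the points that we shall use.

\emph{Step 2: summation over arbitrary sets of hooks.}
The function $\Pi$ is antisymmetric in the ends, $R_{\alpha,\beta}$ factorizes, and the entries of $X$ depend only on its arms and its legs, not on how they are paired. Hence $T(X)=0$ if two hooks share an arm or a leg, and $T(X)$ changes sign if two hooks exchange their legs. Put
\[
\mathcal X(p):=\{(\alpha|\beta)\mid\alpha+p>\beta,\text{ and }\beta=0\text{ or }\beta>p-1\}.
\]
Fix arms $\alpha_1>\cdots>\alpha_d$ and legs $\beta_1>\cdots>\beta_d$, each leg being $0$ or $>p-1$. Summing over their pairings within $\mathcal X(p)$ produces the factor $\det[\mathbf 1(\alpha_i+p>\beta_j)]$. Each row of this matrix consists of zeros followed by ones, and the number of ones decreases weakly from row to row. The determinant therefore vanishes unless row $i$ has exactly $d+1-i$ ones for every $i$, in which case it is $1$. For $p\notin\mathbb Z$ this condition is the chain in \eqref{adm}. Thus, for $p\neq P$ near $P$, the sum in Step 1 equals $\sum_{X\subset\mathcal X(p)}T(X)$.

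\emph{Step 3: crossing $p=P$.}
Let $\mathcal X_-$ and $\mathcal X_+$ denote $\mathcal X(p)$ just below and just above $P$. The set $\mathcal X_+\setminus\mathcal X_-$ consists of the hooks with $\beta-\alpha=P$. The set $\mathcal X_-\setminus\mathcal X_+$ consists of all hooks with leg $P-1$ if $P\geq2$, and is empty otherwise.

Let $X\subset\mathcal X_-$ have distinct legs. At $p=P$ its ends, other than $s/A$, have modulus $>1$. The factors $K$ between free strings are regular near the torus. The only poles in a center $w_i$ that reach the circle are therefore simple poles at the two distinct points $(As^{-P})^{\pm1}$. They occur in two mutually exclusive cases:
\begin{enumerate}
\item[(a)] $m_i=\alpha+\beta+1$ with $\beta-\alpha=P$;
\item[(b)] $m_i=P-1\geq1$, and $X$ contains a hook $(\alpha|0)$.
\end{enumerate}
Their position does not depend on the other centers, and the integrand is invariant under $w_i\mapsto1/w_i$. Continuation to $p>P$ thus replaces each $\frac12\oint$ by $\frac12\oint+\Res_{w_i=As^{-P}}$, with residues taken with respect to $dw_i/w_i$.

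A residue of type (a) adjoins a hook of $\mathcal X_+\setminus\mathcal X_-$ to $X$. The number of ways to choose the variables converts $1/\ell!$ into the corresponding factor for the remaining free strings. So the terms without residues of type (b) add up to
\begin{equation}\label{union}
\sum_{X\subset\mathcal X_-\cup\mathcal X_+}T(X).
\end{equation}
For $P\leq1$ this finishes the proof.

Let $P\geq2$ and $m=P-1$. At a pole of type (b) the string has entries $At^{-m},\ldots,At^{-1}$ and ends $x=A/s$, $x'=s^{2m+1}/A$. Such a residue can be taken in at most one variable, since $K(x,x)=0$. Let $y$ and $y'=s/A=1/x$ be the ends of $(\alpha|0)$. The residue of $K(y',x)$ is $s/A-A/s$. All other factors $K$ containing $y'$ or $x$ cancel in pairs, and the remaining ends $y,x'$ are those of $(\alpha|m)$. From the definition of $\eta$,
\[
R_{\alpha,0}(A)\,(s/A-A/s)\,\omega_A(m,As^{-m-1})=-R_{\alpha,m}(A).
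\]
The residue therefore contributes $-T(X')$, where $X'$ arises from $X$ on replacing $(\alpha|0)$ by $(\alpha|m)$. It contributes zero if $X$ already has a leg $m$. These contributions cancel exactly the terms of \eqref{union} that have a leg $m$ and no leg $0$. The terms of \eqref{union} that have both legs cancel in pairs, on exchanging these two legs. What remains is $\sum_{X\subset\mathcal X_+}T(X)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ortho}]
Boundedness and positivity were shown in Proposition \ref{pos}, so it remains to prove \eqref{goal}. First take parameters in \eqref{dom} with $\log q/\log t\notin\mathbb Q$ and $|a_r|\notin q^{\mathbb Z}s^{\mathbb Z}$. Rotate the $a_r$ by small phases so that Proposition \ref{wall} applies. This does not change the set of channels. No pole lies on the contours, and the $C_c$ are regular at the real parameters by the proof of Proposition \ref{pos}. Letting the phases tend to zero gives \eqref{goal}.

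An arbitrary point of \eqref{dom} is a limit of such points. After passing to a subsequence, we may assume that the set of channels is constant along the sequence. This set contains all channels of the limit point, because \eqref{adm} is an open condition. Its other members are weak channels at the limit point, where their densities vanish. Proposition \ref{pos} and dominated convergence now give \eqref{goal}.
\end{proof}

\begin{remark}
As a check, take $n=2$, $s<a=a_0<t$, and let $q,a_1,a_2\to0$. There are five channels: two free particles, a free $2$-string, the cluster $(1)$ with a free particle, and the clusters $(2)$ and $(1,1)$. Their total masses, multiplied by $a^4t^3(1+t)$, are
\[
1,\quad t^3-1,\quad a^4-1,\quad(a^2t-1)(a^2t^2-1),\quad(a^2-t)(t^2-a^2).
\]
These add up to $a^4t^3$, in agreement with $\Delta_0=1+t$.
\end{remark}

\section{Quantum integrability and bispectral dual system}\label{sec5}
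In \cite[Sec.~6]{DE} the Hamiltonians $H$ and $\hat H$ are extended to explicit families of difference operators $H_1=H,\ldots,H_n$ on $\Lambda$ and $\hat H_1=\hat H,\ldots,\hat H_n$ on $\mathcal A$. For $0<t<1$ these satisfy
\begin{equation}\label{high}
H_l\psi_z=\hat E_l(z)\psi_z,\qquad\hat H_lP_\lambda=E_{\lambda,l}P_\lambda.
\end{equation}
Here the $E_{\lambda,l}$ are real Laurent polynomials in $q,t$, and the functions
\[
\hat E_l(z)=\sum_{j_1<\cdots<j_l}\ \prod_{i=1}^l\bigl(z_{j_i}+z_{j_i}^{-1}-t^{j_i-i}a_0-t^{i-j_i}a_0^{-1}\bigr)\qquad(l=1,\ldots,n)
\]
generate $\mathcal A$. Theorem \ref{main} carries both families over to the attractive regime.

\begin{theorem}
In the domain \eqref{dom}, $H_l=\boldsymbol F^{-1}\circ\hat E_l\circ\boldsymbol F$ for $l=1,\ldots,n$. These are commuting bounded self-adjoint operators with simple joint spectrum. The operators $\hat H_l$ are essentially self-adjoint on $\mathcal A\subset\hat{\mathcal H}$, and $\boldsymbol F^{-1}$ transforms their closures into multiplication by $E_{\lambda,l}$. In particular, the closure of $\hat H$ is nonnegative and has compact resolvent.
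\end{theorem}

\begin{proof}
Apart from monomials, the denominators in the coefficients of $H_l$ are products of factors $1-t^dq^i$ with $0<|d|<n$ and $i\in\mathbb Z$. They do not vanish in \eqref{dom}. The identities \eqref{high} are rational in the parameters and so remain valid. The first gives $H_l\boldsymbol F^{-1}=\boldsymbol F^{-1}\hat E_l$ by \eqref{inv}. The constant function is cyclic for $\hat E_1,\ldots,\hat E_n$, since $\mathcal A$ is dense. The second identity shows that the orthogonal basis $P_\lambda$ of $\hat{\mathcal H}$ consists of eigenvectors of $\hat H_l$ with real eigenvalues. Finally, $E_\lambda\geq0$ and $E_\lambda\to\infty$ as $\lambda_1\to\infty$.
\end{proof}

\begin{remark}
Two questions are not addressed here. We do not construct wave operators for the individual channels, which would extend \cite[Thm.~2]{DE}. Also, although the bound on $t$ is sharp by Proposition \ref{sharp}, the weights $\Delta_\lambda/\Delta_0$ can be positive in further windows of Morse couplings where some $a_ra_{r'}t^{n-1}>1$. We have not considered these windows.
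\end{remark}

\end{document}
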